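\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Persistence of H\"older continuity by two-point comparison]
{Persistence of H\"older continuity for non-local equations\\ by a two-point comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Choi's theorem that solutions of non-local parabolic equations with rough symmetric kernels keep the H\"older continuity of their initial data, uniformly in time, and become H\"older continuous when the data are only bounded. We compare $w(t,x)-w(t,y)$ directly with a multiple of $|x-y|^\beta$. Jumps common to $x$ and $y$ damp this difference at a rate independent of $\beta$, while the other jumps cost only $O(\beta)$. No duality, Harnack inequality or oscillation decay is used. The proof also weakens the assumption on the kernel in the existence part of the theorem.
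\end{abstract}

\maketitle

\section{Introduction and the main result}

Fix a dimension $N\ge1$. This paper is about the equation
\begin{equation}\label{eq}
\partial_t w=L_tw,\qquad w(0,\cdot)=w_0,
\end{equation}
where $L_tf(x)=\lim_{\eps\to0}L_t^\eps f(x)$ and
\[
L_t^\eps f(x)=\int_{|x-z|>\eps}[f(z)-f(x)]K(t,x,z)\,dz .
\]

For measurable symmetric kernels of order $\alpha\in(0,2)$, Caffarelli, Chan and Vasseur \cite{CCV} proved H\"older continuity at positive times by De Giorgi's method. The stationary problem had been treated by Kassmann \cite{Ka}. Under an extra cancellation condition when $\alpha\ge1$, Choi \cite{Choi} showed that the $C^\beta$ norm of the data controls that of the solution for all time. His proof adapts the method of Kiselev and Nazarov \cite{KN}. It follows a class of test functions under the dual equation, estimates their concentration and their $L^1$ and $L^\infty$ norms separately, repeats this over a sequence of scales, and concludes by Littlewood--Paley theory. Our aim is to replace all of this by one comparison argument.

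We recall the kernel conditions of \cite{Choi}. The parameters are $0<\alpha<2$, $0<\zeta\le\infty$, $0\le\omega<\alpha$ and $1\le\Lambda<\infty$. If $\alpha\ge1$, there are also $\alpha-1<\nu<1$, $0<s_0\le\infty$ and $0\le\tau<\infty$. For a measurable $K:[0,T]\times\R^N\times\R^N\to[0,\infty)$, put $k(t,x,h)=|h|^{N+\alpha}K(t,x,x+h)$.

\begin{defn}
The \emph{$(*)$-kernel condition} holds if, for all values of the variables,
\begin{gather}
K(t,x,z)=K(t,z,x),\label{sym}\\
\Lambda^{-1}\mathbf 1_{|h|\le\zeta}\le k(t,x,h)\le\Lambda(1+|h|^\omega)\qquad(h\ne0),\label{bounds}
\end{gather}
and, in case $\alpha\ge1$,
\begin{equation}\label{holder}
|k(t,x,h)-k(t,x,\tilde h)|\le\tau|h-\tilde h|^\nu\qquad\text{for }|h|,\ |h-\tilde h|\le s_0 .
\end{equation}
\end{defn}

\begin{defn}
The \emph{weak-$(*)$-kernel condition} is the same, with \eqref{holder} replaced by
\begin{equation}\label{cancel}
\Big|\int_{\Sph}k(t,x,s\sigma)\,\sigma\,d\sigma\Big|\le\tau s^\nu\qquad\text{for }0<s<s_0 .
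\end{equation}
\end{defn}

\begin{rem}\label{rem:weak}
Pairing $\sigma$ with $-\sigma$ shows that \eqref{holder} implies \eqref{cancel} with $s_0/2$ and $|\Sph|\tau$ in place of $s_0$ and $\tau$. If $\alpha<1$, then \eqref{bounds} implies \eqref{cancel} with $\nu=0$, $s_0=1$ and $\tau=2\Lambda|\Sph|$, and we adopt these values. Thus \eqref{cancel} always holds with some $\nu>\alpha-1$, and we never need to separate $\alpha<1$ from $\alpha\ge1$.
\end{rem}

We write $\|f\|_p$ for the $L^p(\R^N)$ norm, and $\|f\|_{C^\beta}=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta}$. The result is the following.

\begin{thm}\label{main}
There are $\beta\in(0,1)$ and $C>0$, depending only on $N$ and the parameters, such that the following holds for every $0<T\le\infty$ and every $K$ satisfying the weak-$(*)$-kernel condition on $[0,T]$.

\smallskip
$(I)$. For every $w_0\in(L^1\cap L^\infty)(\R^N)$, equation \eqref{eq} has a weak solution $w$ such that, for every $t\in(0,T)$,
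\begin{align}
\|w(t)\|_{C^\beta}&\le C\|w_0\|_{C^\beta}\qquad\text{if }w_0\in C^\beta(\R^N),\label{E1}\\
\|w(t)\|_{C^\beta}&\le C\max\{1,t^{-\beta/\alpha}\}\|w_0\|_\infty,\label{E2}\\
\|w(t)\|_{C^\beta}&\le C\big(\|w_0\|_\infty+\max\{1,t^{-(N+\beta)/\alpha}\}\|w_0\|_1\big).\label{E3}
\end{align}

$(II)$. Every classical solution $w\in L^\infty(0,T;L^2(\R^N))$ of \eqref{eq} with bounded $w_0$ satisfies \eqref{E1}--\eqref{E3} for every $t\in(0,T)$.
\end{thm}

\begin{rem}
A solution is \emph{classical} if $w$, $\partial_tw$, $\nabla w$ and $\nabla^2w$ are continuous on $[0,T)\times\R^N$ and \eqref{eq} holds pointwise. No bound on the derivatives is assumed. A \emph{weak} solution is a function $w\in L^\infty(0,T;L^2(\R^N))$ such that $[w(t,x)-w(t,y)]K(t,x,y)^{1/2}$ lies in $L^2((0,T)\times\R^{2N})$ and
\begin{equation}\label{weak}
\int[w(t)-w_0]\eta\,dx=-\frac12\int_0^t\!\!\iint[w(s,x)-w(s,y)][\eta(x)-\eta(y)]K\,dx\,dy\,ds
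\end{equation}
for all $\eta\in C_c^\infty(\R^N)$ and $t\in(0,T)$. This is the formulation of \cite{Choi}, integrated in time.
\end{rem}

\begin{rem}
By Remark \ref{rem:weak}, Theorem \ref{main} contains \cite[Theorem 1.1]{Choi}. There, part $(I)$ assumes the stronger $(*)$-kernel condition and is stated for almost every $t$, part $(II)$ assumes that $k$, $w_0$ and $w$ are smooth, and $\nu+\omega<\min\{N,\alpha\}$ is required when $\alpha\ge1$. The non-linear application \cite[Theorem 1.2]{Choi} is deduced there from part $(II)$, and we do not repeat that deduction.
\end{rem}

The idea of the proof is as follows. Suppose that at some time $w(x)-w(y)\le|x-y|^\beta$ everywhere, with equality for a pair $x,y$ at small distance $d$. The kernels $K(t,x,\cdot)$ and $K(t,y,\cdot)$ both dominate a density $\mu$ of mass $cd^{-\alpha}$, carried by an annulus of size $d$. Since
\[
[w(z)-w(x)]-[w(z)-w(y)]=-d^\beta\qquad\text{for every }z,
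\]
this common part contributes exactly $-cd^{\beta-\alpha}$ to $\partial_t[w(x)-w(y)]$. For what remains of $K(t,x,\cdot)$ we use $w(z)-w(x)\le|z-y|^\beta-d^\beta$, and similarly at $y$. This contributes at most $C\beta d^{\beta-\alpha}$, because $|\cdot|^\beta$ is nearly constant when $\beta$ is small. So the difference decreases. We carry this out for the bounded operators $L_t^\eps$, for which both existence and comparison are elementary.

The ingredients have a history. Making two particles jump to the same point is the basic coupling of Markov chain theory \cite{Chen}. The closest work we know is that of Liang and Wang \cite{LiW}, who combine a refinement of this coupling with concave functions of $|x-y|$. Tangent-line bounds like those in Lemma \ref{lem:barrier} appear there, and also in Luo and Wang \cite{LuW}. The analytic counterpart is the Ishii--Lions method \cite{IL}, developed for non-local equations by Barles, Chasseigne and Imbert \cite{BCI}. The papers \cite{LiW,LuW,BCI} assume that the coefficients are continuous in $x$, and obtain larger exponents. Our observation is that for small $\beta$ one never has to compare $k(t,x,\cdot)$ with $k(t,y,\cdot)$. Taking $\beta$ small to control long jumps is familiar from Silvestre \cite{S06}. Propagation of a modulus of continuity was used for the SQG equation by Kiselev, Nazarov and Volberg \cite{KNV}, with a small H\"older exponent by Constantin, Tarfulea and Vicol \cite{CTV}, and with a time-dependent regularized power by Coti Zelati and Vicol \cite{CZV}.

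For measurable kernels, the shortest earlier route that we know to an estimate like \eqref{E2} is Silvestre's non-divergence argument \cite{S11,S14}. Kim, Schleef and Schwab \cite{KSS} extended it to truncated kernels, with estimates valid down to the truncation scale, as ours are. That route first proves a growth lemma or weak Harnack inequality, and then iterates it over scales. It gives interior estimates, so \eqref{E1} needs a further argument near $t=0$. Proposition \ref{prop} below takes the place of all three steps.

Section \ref{sec:prelim} contains three elementary lemmas, and Section \ref{sec:prop} the main proposition. Part $(II)$ of Theorem \ref{main} is proved in Section \ref{sec:II}, and part $(I)$ in the Appendix. No result from the works cited above is used.

\section{Preliminaries and lemmas}\label{sec:prelim}

From here on $K$ satisfies \eqref{sym}, \eqref{bounds} and \eqref{cancel}, and $C$ denotes constants that depend only on $N$ and the parameters. Set
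\[
\gamma=\tfrac12(\alpha-\omega)\in(0,1),\qquad \kappa=1+\nu-\alpha>0,\qquad r_0=\min\{1,\zeta/4,s_0\}.
\]
For $0<\eps\le r_0$, let
\[
K_\eps(t,x,z)=K(t,x,z)\mathbf 1_{|x-z|>\eps},\qquad \br{x}=(|x|^2+\eps^2)^{1/2}.
\]
All functions are Borel and defined everywhere.\footnote{A Lebesgue measurable kernel agrees almost everywhere with a Borel kernel satisfying \eqref{sym} and \eqref{bounds}, for which \eqref{cancel} holds for almost every $(t,x,s)$. The proof of part $(I)$ is then unchanged, provided spatial points are restricted to the full-measure set of those $x$ at which \eqref{cancel} holds for almost every $(t,s)$.} We represent $w_0$ so that $\sup|w_0|=\|w_0\|_\infty$, and by a continuous function when there is one.

\begin{lem}\label{lem:moments}
For $0<\eps\le r\le r_0$ and all $t,x$, with $K=K(t,x,x+h)$,
\begin{gather*}
\Big|\int_{\eps<|h|\le r}hK\,dh\Big|\le Cr^{\kappa},\qquad
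\int_{|h|\le r}|h|^2K\,dh\le Cr^{2-\alpha},\\
\int_{|h|>r}|h|^\gamma K\,dh\le Cr^{\gamma-\alpha}.
\end{gather*}
\end{lem}

\begin{proof}
Use polar coordinates. By \eqref{cancel}, the first quantity is at most $\tau\int_0^rs^{\nu-\alpha}ds$. By \eqref{bounds}, the other two are at most $C\int_0^rs^{1-\alpha}ds$ and $C\int_r^\infty s^{\gamma-1-\alpha}(1+s^\omega)\,ds$. The claims follow since $\gamma+\omega<\alpha$ and $r\le1$.
\end{proof}

The important feature of the next lemma is the factor $\beta$ on the right.

\begin{lem}\label{lem:barrier}
There is $C_1$, depending only on $N$ and the parameters, such that for $0<\beta\le\gamma$ and $d:=\br{x-y}\le r_0$,
\[
\int\big[\br{z-y}^\beta-\br{x-y}^\beta\big]K_\eps(t,x,z)\,dz\le C_1\beta\,d^{\beta-\alpha}.
\]
\end{lem}

\begin{proof}
Put $e=x-y$ and $h=z-x$. We have $\br{e+h}^2=d^2+2e\cdot h+|h|^2$ and $\br{e+h}^\gamma\le(d+|h|)^\gamma\le d^\gamma+|h|^\gamma$. The concave functions $s^{\beta/2}$ and $s^{\beta/\gamma}$ lie below their tangent lines, so
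\[
\br{e+h}^\beta-d^\beta\le\frac\beta2d^{\beta-2}(2e\cdot h+|h|^2)
\qquad\text{and}\qquad
\br{e+h}^\beta-d^\beta\le\frac\beta\gamma d^{\beta-\gamma}|h|^\gamma .
\]
Integrate the first bound over $\eps<|h|\le d$ and the second over $|h|>d$. Then apply Lemma \ref{lem:moments} with $r=d$, noting that $|e|\le d$ and $d^\kappa\le d^{1-\alpha}$.
\end{proof}

By \eqref{bounds}, the function $K_\eps$ is bounded and
\[
\lambda:=\sup_{t,x}\int K_\eps(t,x,z)\,dz<\infty .
\]
The number $\lambda$ depends on $\eps$, but it will not enter the final estimates. By \eqref{sym} and Fubini's theorem, for $f\in L^p$ and $g\in L^{p'}$ with conjugate exponents,
\begin{equation}\label{parts}
\int g\,L_t^\eps f=-\frac12\iint[f(x)-f(y)][g(x)-g(y)]K_\eps(t,x,y)\,dx\,dy=\int f\,L_t^\eps g .
\end{equation}

\begin{lem}\label{lem:exist}
For $w_0\in L^2\cap L^\infty$ there is a function $u=u_\eps$ on $[0,T)\times\R^N$ such that
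\begin{equation}\label{trunc}
u(t,x)=u(0,x)+\int_0^tL_s^\eps u(s,x)\,ds\qquad\text{for all }t,x,
\end{equation}
with $u(0)=w_0$, $\sup|u|\le\|w_0\|_\infty$, and $\|u(t)\|_p\le\|w_0\|_p$ for $p=1,2$.
\end{lem}

\begin{proof}
Let $J_t=L_t^\eps+\lambda$. Then $J_tf(x)$ is the integral of $f$ against a non-negative measure of mass $\lambda$. Hence $\sup|J_tf|\le\lambda\sup|f|$ and $|J_tf|^p\le\lambda^{p-1}J_t(|f|^p)$. Since \eqref{parts} with $g=1$ gives $\int J_t(|f|^p)=\lambda\int|f|^p$, we get $\|J_tf\|_p\le\lambda\|f\|_p$. Define $v_0=w_0$ and $v_{n+1}(t,x)=\int_0^tJ_sv_n(s,x)\,ds$. In each of the three norms, $\|v_n(t)\|\le(\lambda t)^n\|w_0\|/n!$. Therefore $u=e^{-\lambda t}\sum_nv_n$ obeys the stated bounds and solves $\partial_tu=J_tu-\lambda u=L_t^\eps u$.
\end{proof}

\section{The main proposition and its proof}\label{sec:prop}

With $|B_1|$ the volume of the unit ball, fix
\begin{equation}\label{beta}
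c_0=\frac{(3^N-2^N)|B_1|}{4^{N+\alpha}\Lambda},\qquad
\beta=\min\Big\{\gamma,\ \frac{c_0}{2C_1+1/\alpha}\Big\}.
\end{equation}

\begin{prop}\label{prop}
Let $u$ solve \eqref{trunc} on $[0,t_1]\times\R^N$, with $|u|\le A/2$. Let $0<\rho_0\le r_0$, and set
\[
\rho(t)=\min\{r_0,(\rho_0^\alpha+t)^{1/\alpha}\},\qquad
\Phi(t,x,y)=A\Big(\frac{\br{x-y}}{\rho(t)}\Big)^\beta .
\]
If $u(t,x)-u(t,y)\le\Phi(t,x,y)$ for all $x,y$ at $t=0$, then the same holds for every $t\in[0,t_1]$.
\end{prop}

\begin{proof}
Define
\[
V(t,x,y)=u(t,x)-u(t,y)-\Phi(t,x,y),\qquad m(t)=\sup_{s\le t}\ \sup_{x,y}V^+(s,x,y)\le A .
\]
Fix $x,y$, and let $d=\br{x-y}$. The function $V(\cdot,x,y)$ is Lipschitz. We claim that
\begin{equation}\label{claim}
\partial_tV(t,x,y)\le2\lambda\,m(t)\qquad\text{for almost every $t$ with }V(t,x,y)>0 .
\end{equation}
Consider such a time $t$, and omit it from the notation. Then $\Phi(x,y)<u(x)-u(y)\le A$, so $\eps\le d<\rho\le r_0$.

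\medskip
\textbf{STEP 1.} The common jumps.

Let $E=\{z:2d<|z-x|<3d\}$ and $\mu=\Lambda^{-1}(4d)^{-N-\alpha}\mathbf 1_E$, so that $\int\mu=c_0d^{-\alpha}$. For $z\in E$, both $|z-x|$ and $|z-y|$ lie in $(d,4d)\subset(\eps,\zeta)$. By \eqref{bounds}, $K_\eps(x,\cdot)\ge\mu$ and $K_\eps(y,\cdot)\ge\mu$. Equation \eqref{trunc} gives
\begin{equation}\label{split}
\begin{split}
\partial_t[u(x)-u(y)]={}&\int[u(z)-u(x)]\,[K_\eps(x,z)-\mu(z)]\,dz\\
&+\int[u(y)-u(z)]\,[K_\eps(y,z)-\mu(z)]\,dz\\
&-c_0d^{-\alpha}[u(x)-u(y)].
\end{split}
\end{equation}
The last term is at most $-c_0d^{-\alpha}\Phi(x,y)$.

\medskip
\textbf{STEP 2.} The remaining jumps.

Since $V(z,y)\le m$, $V(x,z)\le m$ and $V(x,y)>0$, we have for every $z$
\begin{align*}
u(z)-u(x)&\le m+\Phi(z,y)-\Phi(x,y),\\
u(y)-u(z)&\le m+\Phi(x,z)-\Phi(x,y).
\end{align*}
Insert these bounds in \eqref{split}. Their right-hand sides are non-negative on $E$, where $|z-x|,|z-y|>d>|x-y|$. So we may then drop $-\mu$ from both integrals. By Lemma \ref{lem:barrier}, applied to $(x,y)$ and to $(y,x)$, each integral is at most $\lambda m+C_1\beta d^{-\alpha}\Phi(x,y)$.

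\medskip
\textbf{STEP 3.} Conclusion.

We have $\rho'/\rho\le\rho^{-\alpha}/\alpha\le d^{-\alpha}/\alpha$, and so $-\partial_t\Phi\le(\beta/\alpha)d^{-\alpha}\Phi$. Adding the three contributions and using \eqref{beta},
\[
\partial_tV(x,y)\le2\lambda m+\Big(2C_1\beta+\frac\beta\alpha-c_0\Big)d^{-\alpha}\Phi(x,y)\le2\lambda m .
\]
This is \eqref{claim}. Since $V^+(0,x,y)=0$, it yields $V^+(t,x,y)\le2\lambda\int_0^tm$ for all $t,x,y$. Hence $m(t)\le2\lambda\int_0^tm$, and $m\equiv0$ by Gr\"onwall's lemma.
\end{proof}

\section{Proof of part $(II)$ of Theorem \ref{main}}\label{sec:II}

We first derive the three estimates for the functions $u_\eps$ of Lemma \ref{lem:exist}. Put $\ell(t)=\min\{r_0,t^{1/\alpha}\}$.

\begin{lem}\label{lem:three}
Let $w_0\in L^2\cap L^\infty$ and $0<t<T$. For all $x,y$, the quotient $|u_\eps(t,x)-u_\eps(t,y)|/\br{x-y}^\beta$ is bounded by each of
\[
C\|w_0\|_{C^\beta},\qquad
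C\ell(t)^{-\beta}\|w_0\|_\infty,\qquad
C\ell(t)^{-N-\beta}\big(\|w_0\|_1+\eps^N\|w_0\|_\infty\big).
\]
Consequently, if $u_\eps(t)$ converges almost everywhere along a sequence $\eps\to0$, then the limit has a continuous representative $w(t)$ satisfying \eqref{E1}--\eqref{E3}.
\end{lem}

\begin{proof}
Write $u=u_\eps$. The first bound is Proposition \ref{prop} with $\rho_0=r_0$ and $A=2\|w_0\|_{C^\beta}$.

If instead $\rho_0=\eps$, the hypothesis at the initial time is automatic, because $\Phi(0,x,y)\ge A$. Starting the proposition at any time $t_0\in[0,t)$, we obtain
\begin{equation}\label{smooth}
|u(t,x)-u(t,y)|\le2\Big(\frac{\br{x-y}}{\ell(t-t_0)}\Big)^\beta\sup_{[t_0,t]\times\R^N}|u| .
\end{equation}
The choice $t_0=0$ gives the second bound.

For the third, let $Q=\sup_{t,x}\ell(t)^N|u(t,x)|$, which is finite. Since $\ell(t/2)\ge2^{-1/\alpha}\ell(t)$, estimate \eqref{smooth} with $t_0=t/2$ gives
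\begin{equation}\label{Q}
\ell(t)^N|u(t,x)-u(t,y)|\le C_2Q\Big(\frac{\br{x-y}}{\ell(t)}\Big)^\beta,\qquad C_2=2^{1+(N+\beta)/\alpha}.
\end{equation}
Define $\delta$ by $C_2(2\delta)^\beta=1/2$. If $\delta\ell(t)\ge\eps$, we average \eqref{Q} over $|y-x|<\delta\ell(t)$, where $\br{x-y}\le2\delta\ell(t)$. This gives
\[
\ell(t)^N|u(t,x)|\le|B_1|^{-1}\delta^{-N}\|w_0\|_1+Q/2 .
\]
If $\delta\ell(t)<\eps$, then $\ell(t)^N|u(t,x)|\le\delta^{-N}\eps^N\|w_0\|_\infty$. Hence $Q\le C(\|w_0\|_1+\eps^N\|w_0\|_\infty)$, and \eqref{Q} becomes the third bound.

The last assertion follows because $|u_\eps|\le\|w_0\|_\infty$, $\br{x-y}\to|x-y|$ as $\eps\to0$, and $\ell(t)^{-1}\le r_0^{-1}\max\{1,t^{-1/\alpha}\}$.
\end{proof}

\begin{proof}[Proof of part $(II)$]
By continuity and Fatou's lemma, $M=\sup_{0\le t<T}\|w(t)\|_2$ is finite. In particular $w_0\in L^2\cap L^\infty$. By Lemma \ref{lem:three}, it suffices to show that $u_\eps(t)\to w(t)$ in $L^2_{\rm loc}$ for each $t$.

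Taylor's formula and Lemma \ref{lem:moments} give, for $f\in C^2\cap L^2$ and $0<\eps\le r\le r_0$,
\begin{equation}\label{taylor}
|L_t^\eps f(x)-L_t^rf(x)|\le Cr^\kappa\sup_{B_r(x)}\big(|\nabla f|+|\nabla^2f|\big).
\end{equation}
This has two consequences. First, $g_\eps:=(L_t-L_t^\eps)w$ tends to $0$ uniformly on compact subsets of $[0,T)\times\R^N$. Second, fix $0\le\eta\in C_c^\infty$ with $\eta=1$ on $B_1$, and let $\eta_R=\eta(\cdot/R)$ for $R\ge1$. Then
\[
|L_t^\eps\eta_R|\le C_\eta R^{-\gamma}\qquad\text{uniformly in }\eps .
\]
Indeed, \eqref{taylor} reduces this to $\eps=r_0$, where it follows from the third bound of Lemma \ref{lem:moments} and $|\eta_R(x+h)-\eta_R(x)|\le C_\eta(|h|/R)^\gamma$.

The difference $v=w-u_\eps$ satisfies $v(0)=0$, $\|v(t)\|_2\le2M$ and $\partial_tv=L_t^\eps v+g_\eps$. Since $2a(b-a)\le b^2-a^2$, we get $\partial_t(v^2)\le L_t^\eps(v^2)+2|v||g_\eps|$. Multiply by $\eta_R$, integrate, and use \eqref{parts}:
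\[
\int_{B_R}v(t)^2\,dx\le4C_\eta M^2tR^{-\gamma}+4M\int_0^t\|\eta_Rg_\eps(s)\|_2\,ds .
\]
Letting $\eps\to0$ and then $R\to\infty$ shows that $v(t)\to0$ in $L^2$ of every fixed ball.
\end{proof}

\section{Appendix}

\subsection{Proof of part $(I)$ of Theorem \ref{main}}

\begin{proof}
Let $D_\eps(t,x,y)=[u_\eps(t,x)-u_\eps(t,y)]K_\eps(t,x,y)^{1/2}$. By \eqref{trunc} and \eqref{parts},
\[
\|u_\eps(t)\|_2^2+\int_0^t\!\!\iint D_\eps^2=\|w_0\|_2^2 .
\]
So along a sequence $\eps\to0$, which we now fix, $D_\eps$ converges weakly to some $D$ in $L^2((0,T)\times\R^{2N})$. For $\eta\in C_c^\infty$ and $0<t<T$, the same two identities give
\begin{equation}\label{weakeps}
\int[u_\eps(t)-w_0]\eta\,dx=-\frac12\int_0^t\!\!\iint D_\eps\,[\eta(x)-\eta(y)]K^{1/2}\,dx\,dy\,ds .
\end{equation}
By \eqref{bounds}, $[\eta(x)-\eta(y)]K^{1/2}$ lies in $L^2((0,t)\times\R^{2N})$. Hence $\int u_\eps(t)\eta$ converges, for every $t$ and $\eta$.

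Take $\eta\ge0$ with integral one and support in $B_r(x)$. By Lemma \ref{lem:three},
\[
\Big|u_\eps(t,x)-\int u_\eps(t)\eta\Big|\le C\ell(t)^{-\beta}\|w_0\|_\infty(r+\eps)^\beta .
\]
Since $r$ is arbitrary, $u_\eps(t,x)$ converges for every $t\in(0,T)$ and every $x$. Its limit $w$ satisfies \eqref{E1}--\eqref{E3} by Lemma \ref{lem:three}, and $\|w(t)\|_2\le\|w_0\|_2$ by Fatou's lemma. The weak and pointwise limits of $D_\eps$ agree, so $[w(t,x)-w(t,y)]K^{1/2}=D\in L^2$. Letting $\eps\to0$ in \eqref{weakeps} gives \eqref{weak}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert, \emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations}, J. Eur. Math. Soc. 13 (2011), 1--26.

\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

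\bibitem{Chen} M.-F. Chen, \emph{From Markov Chains to Non-Equilibrium Particle Systems}, 2nd ed., World Scientific, 2004.

\bibitem{Choi} K. Choi, \emph{Persistence of H\"older continuity for non-local integro-differential equations}, arXiv:1112.6064.

\bibitem{CTV} P. Constantin, A. Tarfulea and V. Vicol, \emph{Long time dynamics of forced critical SQG}, Comm. Math. Phys. 335 (2015), 93--141.

\bibitem{CZV} M. Coti Zelati and V. Vicol, \emph{On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J. 65 (2016), 535--552.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{Ka} M. Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations 34 (2009), 1--21.

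\bibitem{KSS} M. Kim, L. Schleef and R. W. Schwab, \emph{Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels}, arXiv:2601.15096.

\bibitem{KN} A. Kiselev and F. Nazarov, \emph{A variation on a theme of Caffarelli and Vasseur}, Zap. Nauchn. Sem. POMI 370 (2009), 58--72.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{LiW} M. Liang and J. Wang, \emph{Spatial regularity of semigroups generated by L\'evy type operators}, arXiv:1804.03781.

\bibitem{LuW} D. Luo and J. Wang, \emph{Uniform H\"older estimates on semigroups generated by non-local operators of variable order}, arXiv:1403.3163.

\bibitem{S06} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

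\bibitem{S11} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

\bibitem{S14} L. Silvestre, \emph{Regularity estimates for parabolic integro-differential equations and applications}, Proceedings of the International Congress of Mathematicians, Seoul 2014, Vol. III, 873--894.

\end{thebibliography}

\end{document}
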